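\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\zb}{\bar z}
\begin{document}

\title{Drell-Yan Lepton-Pair Polarization at Large $Q_T$ \\
       to Next-to-Leading Logarithmic Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the transverse momentum $Q_T$ of a Drell-Yan pair is much larger
than its mass $Q$, the departure of its polar angle distribution from
$1+\cos^2\theta$ is governed by parton fragmentation into a
longitudinal virtual photon.  The fragmentation functions have been
known only at lowest order.  We calculate their
$O(\alpha_{em}\alpha_s)$ corrections in closed form, for quarks and for
gluons.  With known hard parts and evolution kernels, they determine the
departure from transverse polarization to next-to-leading logarithmic
accuracy in $Q_T/Q$.  Continued to a space-like photon, our results
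satisfy the momentum sum rule, including its factor $1+\alpha_s/\pi$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Prompt J/$\psi$ mesons at the LHC show no strong transverse polarization,
even at transverse momenta many times their mass \cite{LHC}.  Continuum
lepton pairs of similar mass offer a calculable standard of comparison.
Qiu, Rodriguez, and Zhang \cite{QRZ} calculated the coefficient
$\alpha_{\rm DY}$ in their distribution $1+\alpha_{\rm DY}\cos^2\theta$,
using lowest order hard parts and a leading logarithmic resummation of
$\ln(Q_T^2/Q^2)$.  They found mostly transverse polarization, with a
significant correction from parton fragmentation.

The fixed order description goes much further.  The helicity cross
sections are known analytically at $O(\alpha_s^2)$ \cite{NLO}.  At
$O(\alpha_s^3)$ there are numerical results for the angular coefficients
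at the $Z$ pole and for the unpolarized low mass spectrum \cite{NNLO}.
These calculations do not sum the powers of $\alpha_s\ln(Q_T^2/Q^2)$.
The resummed calculations \cite{QRZ,BQZ,KQV,BGKQZ} all take their
perturbative input from the lowest order fragmentation functions of Qiu
and Zhang \cite{QZ} and Braaten and Lee \cite{BL}.  This matters most for
the longitudinal cross section, which at large $Q_T$ comes entirely from
fragmentation.  Two-loop matrix elements are available for the related
problem of a space-like off-shell gluon \cite{OME}, but to our knowledge
the QCD corrections to the virtual photon fragmentation functions have
not been calculated.

In this letter, we derive these corrections for longitudinal
polarization.  The results are Eqs.~(\ref{Dq}) and (\ref{Dg}).  They lead
to Eq.~(\ref{NLL}), which contains, at leading power in $Q/Q_T$, all
terms $\alpha_{em}\alpha_s^{3+m}\ln^m(Q_T^2/Q^2)$ of the longitudinal
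cross section.  The earlier resummation controls only the terms
$\alpha_{em}\alpha_s^{2+m}\ln^m(Q_T^2/Q^2)$.  We thereby obtain
$1-\alpha_{\rm DY}$ at next-to-leading logarithmic (NLL) accuracy.  We
take $Q\gg\Lambda_{\rm QCD}$, treat $n_f$ quark flavors as massless, and
omit $Z$ exchange.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\sigma_L$ and $\sigma_T$ denote $d\sigma/dQ_T^2dy$ for a virtual
photon of momentum $q$ in the longitudinal state and in one transverse
state, averaged over the two.  Then \cite{LT}
\begin{equation}
1-\alpha_{\rm DY}=\frac{2\sigma_L}{\sigma_T+\sigma_L}\, .
\label{alpha}
\end{equation}
As in Ref.~\cite{QRZ}, the spin axis is the photon's direction $\hat q$
in the hadronic center-of-mass frame.  With the light-like vector
$n=(1,-\hat q)$, the longitudinal polarization vector is exactly
\begin{equation}
\varepsilon_L^\mu=\frac{q^\mu}{Q}-\frac{Q}{n\cdot q}\,n^\mu\, .
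\label{pol}
\end{equation}
Current conservation removes the first term.

Our starting point is the factorization formula of
Refs.~\cite{QRZ,BQZ,KQV}, which we use without rederiving it,
\begin{equation}
\sigma_\lambda=\sum_c\int_0^1\! dz\,H_c(z,\mu)\,D_c^\lambda(z,\mu)
+Y_\lambda\, ,\qquad
H_c=\frac{1}{z^2}
\left.\frac{d\sigma_{AB\to cX}}{dp_T^2\,dy}\right|_{p_T=Q_T/z}.
\label{fac}
\end{equation}
Here $H_c$ describes the production of a parton $c$ and includes the
parton distributions, $D_c^\lambda$ is the fragmentation function, and
$Y_\lambda$ describes photon emission at distances of order $1/Q_T$.  The
division between the two terms is a choice of scheme.  We choose the
$\overline{\rm MS}$ scheme, in which $H_c$ is known at next-to-leading
order (NLO) \cite{hard}.

By Eq.~(\ref{pol}), each longitudinal vertex carries a factor of order
$Q/Q_T$.  Only propagators with virtuality of order $Q^2$ can compensate
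for it, and these belong to $D_c^L$.  Hence $Y_L$ is power suppressed.
Also, the transverse photon field strength cannot create a state with
polarization proportional to $n^\mu$, so $D^L_c$ does not mix with the
photon operator.  It obeys the homogeneous time-like DGLAP equation
\begin{equation}
\frac{dD_c^L}{d\ln\mu^2}
=\sum_d\left[a\,P^{(0)}_{c\to d}+a^2P^{(1)}_{c\to d}+\dots\right]
\otimes D_d^L\, ,\qquad a\equiv\frac{\alpha_s}{2\pi}\, ,
\label{evol}
\end{equation}
whose two-loop kernels are known \cite{CFP}.  The one missing ingredient
of $\sigma_L$ at NLL accuracy is therefore the $O(a)$ term of $D_c^L$ at
$\mu\sim Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the operator definition \cite{CS,QZ,BL} with Wilson lines along
$n$, in $4-2\ep$ dimensions.  Since $n^2=0$, the longitudinal photon does
not couple to the Wilson lines.  As for other collinear functions
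\cite{RW}, the definition reduces to a phase space integral of squared
splitting amplitudes, which we write with light-cone spinors \cite{LB}.
The parent parton has momentum $k$, with $n\cdot k=1$, ${\bf k}=0$, and
$k^2=s$.  Boldface denotes transverse components, $\bar x=1-x$ for any
fraction $x$, and $\zeta_2=\pi^2/6$.  We repeatedly use
\begin{equation}
\int\frac{d^{2-2\ep}{\bf K}}{(2\pi)^{2-2\ep}}
\frac{1}{({\bf K}^2+M^2)^\nu}
=\frac{\Gamma(\nu-1+\ep)}{(4\pi)^{1-\ep}\,\Gamma(\nu)}\,
(M^2)^{1-\ep-\nu}\, .
\label{int}
\end{equation}

The lowest order amplitude for $q\to q\gamma_L^*$ is
$\psi_0=2ee_qQ\sqrt{\zb}/(zs)$, with $s=({\bf q}^2+\zb Q^2)/(z\zb)$.
Integrating its square with the measure
$d^{2-2\ep}{\bf q}/[2z\zb(2\pi)^{3-2\ep}]$ gives the known result
\cite{QZ,BL}
\begin{equation}
D_0(z)=\frac{\alpha_{em}e_q^2}{2\pi}\,\frac{2\zb^{\,1-\ep}}{z}\,C_\ep\, ,
\qquad
C_\ep=e^{\ep\gamma_E}\Gamma(1+\ep)\left(\frac{\mu^2}{Q^2}\right)^{\ep}.
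\label{LO}
\end{equation}
We write the bare quark function at the next order as
$D_0[1+aC_FC_\ep(r_V+r_R)]$, with virtual and real parts $r_V$ and $r_R$.
Terms that vanish as $\ep\to0$ are dropped below.

We calculate $r_V$ in Feynman gauge.  Let $p=k-q$ be the momentum of the
final quark and $l$ that of the gluon.  Define $x=n\cdot l$,
$\Delta_0=l^2$, $\Delta_1=(k-l)^2$, and $\Delta_2=(p-l)^2$.  The
self-energy of the final quark is scaleless.  The other four graphs
multiply $\psi_0$ by $1+aC_FV/2$, where
\begin{equation}
V=(\mu^2e^{\gamma_E})^\ep\!\int\!\frac{d^{4-2\ep}l}{i\pi^{2-\ep}}
\left[-\frac{1-\ep}{\Delta_0\Delta_1}
+\frac{{\cal N}}{\Delta_0\Delta_1\Delta_2}
-\frac{2\bar x}{x\,\Delta_0\Delta_1}
-\frac{2s\,\bar x(\zb-x)}{x\,\Delta_0\Delta_1\Delta_2}\right].
\label{V}
\end{equation}
The first two terms are the parent's self-energy and the vertex
correction.  In the last two, a gluon from the Wilson line attaches to
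the quark before or after the photon is emitted.  Under the integral,
${\cal N}$ is defined by
\[
\bar u(p)\gamma^\mu(\slashed p-\slashed l)\slashed n
(\slashed k-\slashed l)\gamma_\mu\slashed k\slashed n
=2{\cal N}\,\bar u(p)\slashed n\, .
\]

Give $\Delta_1$ and $\Delta_2$ the Feynman parameters $u$ and $\bar ut$,
with measure $\bar u\,du\,dt$ on the unit square.  After the shift
$l\to l+uk+\bar utp$, the combined denominator is $l^2+u\bar um+i0$, with
$m=\bar ts+tQ^2$.  Because $n^2=0$, $x$ is replaced by $u+\bar u\zb t$.
The identity
$\bar u(p)\slashed k\slashed n\slashed p\slashed k\slashed n
=2(Q^2-zs)\,\bar u(p)\slashed n$ gives
\begin{equation}
{\cal N}=\frac{2(1-\ep)^2}{2-\ep}\,l^2
+2(zs-Q^2)\,\bar u\left[\bar t+(1-\ep)ut\right].
\label{num}
\end{equation}
Since $m>0$, all terms have the same phase, and we can write
$V=C_\ep e^{i\pi\ep}\sum_{i=1}^4v_i$.  In the $v_i$ we set $Q=1$ and
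abbreviate
\[
\ell=\ln s\, ,\qquad E_1=\frac{\ell}{s-1}\, ,\qquad
E_2=\frac{1-E_1}{s-1}\, .
\]
The self-energy and the $l^2$ term of Eq.~(\ref{num}) give $v_1$, and the
third term of Eq.~(\ref{V}) gives $v_2$:
\begin{align}
v_1&=-\frac{1-\ep}{\ep}\,B(1-\ep,1-\ep)\,s^{-\ep}
+\frac{2(1-\ep)^2}{\ep}\,B(1-\ep,2-\ep)\int_0^1\! dt\,m^{-\ep}=-E_1\, ,
\\
v_2&=-\frac{2}{\ep}\,B(-\ep,2-\ep)\,s^{-\ep}
=s^{-\ep}\left[\frac{2}{\ep^2}+\frac{2}{\ep}+4-2\zeta_2\right].
\end{align}

In the fourth term we split $\bar x(\zb-x)/x=\zb/x-(1+\zb-x)$.  With
$\eta=u/\bar u$, the $u$ integral of the first piece is
\[
\int_0^1\! du\,\frac{\zb\,u^{-1-\ep}\bar u^{-\ep}}{u+\bar u\zb t}
=\zb\int_0^\infty\! d\eta\,
\frac{\eta^{-1-\ep}(1+\eta)^{2\ep}}{\eta+\zb t}
=\Gamma(-\ep)\Gamma(1+\ep)\,\zb^{-\ep}t^{-1-\ep}+O(\ep)\, .
\]
The remainder is only logarithmic at $t=0$, so it stays $O(\ep)$ after
the $t$ integration.  This piece contributes
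\begin{align}
v_3&=-2s\,\Gamma(-\ep)\Gamma(1+\ep)\,\zb^{-\ep}
\int_0^1\! dt\,(tm)^{-1-\ep}
\nonumber\\
&=(\zb s)^{-\ep}\left[-\frac{2}{\ep^2}+\frac{2\ell}{\ep}
+4\Li(1-1/s)+\ell^2-2\zeta_2\right].
\end{align}
The second piece and the rest of Eq.~(\ref{num}) give
\begin{align}
v_4&=\int_0^1\!\frac{dt}{m^{1+\ep}}\int_0^1\!
\frac{du}{u^{1+\ep}\bar u^{\ep}}
\Big\{2(zs-1)\bar u\left[\bar t+(1-\ep)ut\right]+2s(1+\zb-x)\Big\}
\nonumber\\
&=\int_0^1\!\frac{dt}{m^{1+\ep}}
\left[-\frac{2}{\ep}(m+s-1)-1-zs+\bar t\,(3-2s-zs)\right]
\nonumber\\
&=-\frac{2}{\ep}(1+\ell)+\ell^2+(2-z)\ell-4-z+3E_1+\zb E_2\, .
\end{align}
The sum is
\begin{equation}
\sum_iv_i=\frac{2\ln\zb}{\ep}+4\Li(1-1/s)-4\zeta_2-4\ell\ln\zb-\ln^2\zb
-z(1+\ell)+2E_1+\zb E_2\, .
\label{vsum}
\end{equation}

The double poles have canceled, so the phase $e^{i\pi\ep}$ does not affect
the real part.  The remaining pole is independent of $s$.  Thus $r_V$ is
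the average of Eq.~(\ref{vsum}) with the four-dimensional lowest order
weight, which is uniform in $1/s$ on $(0,z)$.  In terms of
\[
\Phi=\zeta_2-\Li(\zb)=\Li(z)+\ln z\ln\zb\, ,
\]
the required averages are
\begin{align*}
\langle\ell\rangle&=1-\ln z\, ,&
\langle\Li(1-1/s)\rangle&=\zeta_2+\zb\,\Phi/z+\ln z-1\, ,\\
\langle E_1\rangle&=\Phi/z+\ln z-1\, ,&
\langle E_2\rangle&=2\Phi/z+(1+1/\zb)\ln z-2\, .
\end{align*}
We obtain
\begin{equation}
r_V=\frac{2\ln\zb}{\ep}+\frac{8-6z}{z}\,\Phi+8\ln z-8
-4\ln\zb+4\ln z\ln\zb-\ln^2\zb\, .
\label{rV}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The real correction comes from $q\to q(p_1)\,g(p_2)\,\gamma_L^*(q)$.  Let
the gluon and quark have momentum fractions $x=\zb\xi$ and
$x_1=\zb\bar\xi$.  Define $w=z/\bar x$, ${\bf K}={\bf p}_2$, and
${\bf R}={\bf q}+w{\bf K}$.  The relative transverse momentum of the gluon
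and quark is
\[
{\bf K}'={\bf p}_2-\xi({\bf p}_1+{\bf p}_2)
=\frac{\bar w}{\zb}\left({\bf K}+\frac{x}{\bar w}{\bf R}\right).
\]
The invariants $s_{13}=(p_1+q)^2$, $s_{12}=(p_1+p_2)^2$, and $s$ are
\begin{equation}
s_{13}=\frac{{\bf R}^2+\bar wQ^2}{w\bar w}\, ,\qquad
s_{12}=\frac{{\bf K}'^2}{\xi\bar\xi}\, ,\qquad
s=\frac{{\bf K}^2+xs_{13}}{x\bar x}
=\frac{{\bf q}^2+\zb Q^2+zs_{12}}{z\zb}\, .
\label{kin}
\end{equation}
The phase space measure is
$dx\,d^{2-2\ep}{\bf K}\,d^{2-2\ep}{\bf R}/[4xx_1z(2\pi)^{6-4\ep}]$.

For gluon polarizations with $n\cdot\varepsilon=0$ there are two graphs.
Because $\slashed n^2=0$, the numerator of a propagator next to the photon
vertex can be put on shell.  Each graph is then a product of two
light-cone vertices, and
\begin{equation}
\psi=\frac{4ee_qg\,t^AQ\sqrt{x_1}}{zs}\,\varepsilon^{*j}
\left[\frac{\Gamma^{ij}(x)K^i}{x\,s_{13}}
+\frac{\Gamma^{ij}(\xi)K'^i}{{\bf K}'^2}\right],
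\label{amp}
\end{equation}
where $\Gamma^{ij}(x)=(1-x/2)\delta^{ij}+(x/4)[\gamma^i,\gamma^j]$.  The
spin average of $\Gamma^{ij}(x)\Gamma^{kj}(\xi)^\dagger$ is
$\delta^{ik}T(x,\xi)/2$, with
\[
T(x,\xi)=1+\bar x\bar\xi-\ep x\xi\, .
\]

Write $r_R=G\,(z/\zb)^\ep(r_{11}+r_{22}+r_{12})$, where
$G=\Gamma(1+2\ep)/\Gamma^2(1+\ep)=1+O(\ep^2)$.  We integrate the square of
the first term over ${\bf K}$ and then ${\bf R}$, and the square of the
second over ${\bf q}$ and then ${\bf K}'$.  Equation~(\ref{int}) and a
Beta integral over $s_{12}$ give
\begin{equation}
r_{11}=\frac{1-\ep}{\ep(1+\ep)}\int_0^1\!
\frac{d\xi}{\xi^{1+\ep}\bar\xi^{\ep}}\,\frac{\bar\xi}{\bar x}\,T(x,x)\, ,
\qquad
r_{22}=-\frac{1}{\ep}\int_0^1\!
\frac{d\xi}{\xi^{1+\ep}\bar\xi^{\ep}}\,T(\xi,\xi)\, .
\label{diag}
\end{equation}

The interference is finite at fixed $\xi>0$.  It contains the factor
$h={\bf K}\cdot({\bf K}+c{\bf R})/({\bf K}+c{\bf R})^2$, with
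$c=x/\bar w$.  In two dimensions the azimuthal average of $h$ is the step
function $\Theta({\bf K}^2-c^2{\bf R}^2)$.  Therefore
\begin{equation}
\int\frac{d^2{\bf K}\,d^2{\bf R}\;h}{({\bf K}^2+xs_{13})^2s_{13}}
=\int_0^\infty\!\frac{\pi^2\,d{\bf R}^2}{s_{13}(c^2{\bf R}^2+xs_{13})}
=\frac{\pi^2w^2\bar w}{xQ^2}\,\frac{\ln(1+\rho)}{\rho}\, ,
\qquad \rho=\frac{z\xi}{\bar\xi}\, .
\end{equation}
The regulator is needed only as $\xi\to0$.  There ${\bf K}^2\sim xs_{13}$
is much larger than $c^2{\bf R}^2$, so $h\to1$ and Eq.~(\ref{int}) applies
for any $\ep$.  Adding and subtracting this limit, we find
\begin{equation}
r_{12}=\frac{4}{1+\ep}\int_0^1\!\frac{d\xi}{\xi^{1+\ep}\bar\xi^{\ep}}
+2\int_0^1\!\frac{d\xi}{\xi}
\left[(1+\bar x\bar\xi)\,\frac{\ln(1+\rho)}{\rho}-2\right].
\label{r12}
\end{equation}

At $\xi=0$, the coefficients of $\xi^{-1-\ep}$ in Eqs.~(\ref{diag}) and
(\ref{r12}) add to zero for every $\ep$.  We may thus expand their sum
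under the integral.  Define
\[
A=\frac{\bar\xi}{\bar x}\,(1+\bar x^2)
=2-\frac{z\xi}{1-\zb\xi}-(1+\zb)\xi+\zb\xi^2\, ,
\]
so that $(A-1-\bar\xi^2)/\xi=z(\bar\xi-1/\bar x)$.  Then
\begin{equation}
r_R=\left(\frac{1}{\ep}+\ln\frac{z}{\zb}\right)I_0-I_1+I_2+2I_3\, ,
\end{equation}
where $I_3$ is the second integral in Eq.~(\ref{r12}), and
\begin{align}
I_0&=z\int_0^1\! d\xi\left(\bar\xi-\frac{1}{\bar x}\right)
=\frac{z}{2}+\frac{z\ln z}{\zb}\, ,
\nonumber\\
I_1&=z\int_0^1\! d\xi\left(\bar\xi-\frac{1}{\bar x}\right)\ln(\xi\bar\xi)
=-z+\frac{z}{\zb}\left[2\Li(\zb)+\frac12\ln^2z\right],
\nonumber\\
I_2&=\int_0^1\!\frac{d\xi}{\xi}
\left[\xi^2-\frac{\bar\xi x^2}{\bar x}+4-2A\right]=3-3I_0\, ,
\nonumber\\
I_3&=\frac52-\frac12\left(7+\frac{1}{\zb}\right)\ln z
-\frac{4-z}{z}\,\Phi\, .
\end{align}
For $I_3$ we used $\ln(1+\rho)=\ln(1-\zb\xi)-\ln(1-\xi)$.  Adding
Eq.~(\ref{rV}), we have
\begin{align}
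r(z)\equiv r_V+r_R={}&\frac{I_0+2\ln\zb}{\ep}+I_0\ln\frac{z}{\zb}
-\frac{z}{\zb}\left[4\ln z+2\Li(\zb)+\frac12\ln^2z\right]
\nonumber\\
&-\frac z2-4\Li(z)-4\ln\zb-\ln^2\zb\, .
\label{bareq}
\end{align}

The $\overline{\rm MS}$ counterterm is
$-(a/\ep)P^{(0)}_{q\to q}\otimes D_0$, with $D_0$ kept in $4-2\ep$
dimensions.  Since $\zb/\bar w=1+\rho$,
\begin{align}
\frac{P^{(0)}_{q\to q}\otimes D_0}{C_FD_0}
&=\int_0^{\zb}\! dx\,\frac{1+\bar x^2}{x}
\left[\left(\frac{\bar w}{\zb}\right)^{1-\ep}-1\right]
-\int_{\zb}^1\! dx\,\frac{1+\bar x^2}{x}
\nonumber\\
&=I_0+2\ln\zb+\ep I_4+O(\ep^2)\, ,
\\
I_4&=\int_0^1\!\frac{d\xi}{\xi}\,A\ln(1+\rho)
=2\Phi-\frac z2+\frac{z}{\zb}
\left[\left(1-\frac z2\right)\ln z-\Li(\zb)\right].
\nonumber
\end{align}
This cancels the pole of Eq.~(\ref{bareq}) for all $z$.  With
$L=\ln(\mu^2/Q^2)$, the fragmentation function of a quark or antiquark is
\begin{align}
D_q^L(z,\mu)&=\frac{\alpha_{em}e_q^2}{2\pi}
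\left\{\frac{2\zb}{z}+aC_F\left[
\left(\zb+2\ln z+\frac{4\zb}{z}\ln\zb\right)L+d_q(z)\right]\right\},
\nonumber\\
d_q(z)&=\ln^2z-9\ln z+2\Li(z)-2\zeta_2
\nonumber\\
&\quad-\frac{\zb}{z}\left[(8+z)\ln\zb+2\ln^2\zb+4\ln z\ln\zb
+12\Li(z)\right].
\label{Dq}
\end{align}
No other flavor contributes at this order, because color conservation
forbids a single gluon to turn into a photon.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The gluon function starts with the tree process
$g\to q(p_1)\,\bar q(p_2)\,\gamma_L^*(q)$, with fractions $x_1+x_2=\zb$.
For flavor $f$, and with $s_{23}=(p_2+q)^2$, the amplitude is
\begin{equation}
\psi=-\frac{2ee_fg\,t^AQ}{zs}\,\varepsilon^j
\left[\sqrt{\frac{x_1}{x_2}}\,
\frac{\tilde\Gamma^{ij}(\bar x_2)\,p_2^i}{s_{13}}
+\sqrt{\frac{x_2}{x_1}}\,
\frac{\tilde\Gamma^{ij}(x_1)\,p_1^i}{s_{23}}\right],
\end{equation}
where $\tilde\Gamma^{ij}(x)=(1-2x)\delta^{ij}+\frac12[\gamma^i,\gamma^j]$.
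The two terms have the same sign because the charges are opposite and the
relative momenta at the gluon vertex are $-{\bf p}_2$ and ${\bf p}_1$.
Summing over quark spins and averaging over gluon polarizations turns a
product of $\tilde\Gamma(x)$ and $\tilde\Gamma(x')^\dagger$ into
\[
\delta^{ik}\,\frac{(1-2x)(1-2x')+1-2\ep}{1-\ep}\, .
\]
The two squared terms are equal and are integrated like $r_{11}$.

The interference is finite, and its spin factor at $\ep=0$ is
$2(\zb-2x_1x_2)$.  To integrate it, define
$\sin^2\chi=z/(\bar x_1\bar x_2)$ with $0<\chi<\pi/2$, and substitute
\[
{\bf p}_2=Q\sqrt{\frac{x_2\bar x_2}{z}}\;{\bf X}_2\, ,\qquad
{\bf p}_1=Q\sqrt{\frac{x_1\bar x_1}{z}}\,
({\bf X}_1\sin\chi-{\bf X}_2\cos\chi)\, .
\]
In units of $Q^2/z$, the denominators become
\[
s=1+{\bf X}_1^2+{\bf X}_2^2\, ,\quad
s_{13}=\bar x_2(1+{\bf X}_1^2)\, ,\quad
s_{23}=\bar x_1\left[1+({\bf X}_1\cos\chi+{\bf X}_2\sin\chi)^2\right].
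\]
Combine $s$, $s_{13}/\bar x_2$, and $s_{23}/\bar x_1$ with Feynman
parameters $u_0$, $u_1$, and $u_2$, which sum to one.  The resulting
quadratic form has determinant $u_0+u_1u_2\sin^2\chi$, and
\begin{align}
\int\! d^2{\bf p}_1d^2{\bf p}_2\,
\frac{{\bf p}_1\cdot{\bf p}_2}{s^2s_{13}s_{23}}
&=-\frac{\pi^2z^2x_1x_2}{Q^2}
\int\frac{du_1du_2\;u_0\cos^2\chi}{(u_0+u_1u_2\sin^2\chi)^2}
\nonumber\\
&=\frac{\pi^2z^2x_1x_2}{Q^2}\int_0^1\! d\tau\,
\frac{\cos^2\chi\,\ln\tau}{(1-\tau\cos^2\chi)^2}
=\frac{\pi^2z^2x_1x_2}{Q^2}\,\ln\sin^2\chi\, .
\end{align}
In the second step we set $\tau=u_1u_2/(\bar u_1\bar u_2)$ and integrated
over $u_1/\bar u_1$ at fixed $\tau$.

The bare gluon function is then
$(\alpha_{em}/2\pi)\,aT_F\sum_fe_f^2\,C_\ep^2\,(4/z)\,g(z)$, where
$T_F=1/2$, the sum runs over the $n_f$ flavors, and
\begin{align}
g(z)&=\frac{G\,(1-\ep)}{\ep(1+\ep)}\int_0^{\zb}\! dx
\left[1-\frac{2x\bar x}{1-\ep}\right]
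\left(\frac wx\right)^{\ep}\bar w^{1-\ep}+J\, ,
\label{gint}\\
J&=\int_0^{\zb}\! dx_1\,(\zb-2x_1x_2)\ln\frac{z}{\bar x_1\bar x_2}
=\frac{2+3z-z^3}{3}\ln z+\frac{13-9z-9z^2+5z^3}{9}\, .
\nonumber
\end{align}
Again $w=z/\bar x$.  Let $W=\bar w(x^2+\bar x^2)$ and
$\omega=(2-3z^2+z^3)/3$.  The expansion in $\ep$ requires the following
integrals over $0<x<\zb$:
\begin{align*}
\int W&=z\ln z+\omega\equiv g_0(z)\, ,\qquad
\int 2x\bar x\,\bar w=\frac{\zb^3}{3}\, ,\\
\int W\ln x&=z\left[\zeta_2-\Li(z)\right]+\omega\ln\zb-\zb
+\frac{5\zb^3}{18}\, ,\\
\int W\ln\bar x&=\frac z2\ln^2z-\left(z+z^2-\frac{z^3}{3}\right)\ln z
-\frac{13+9z-27z^2+5z^3}{18}\, ,\\
\int W\ln\bar w&=\int W\ln\frac{x}{\bar x}+\frac z2\ln^2z\, .
\end{align*}
They give $g=g_0/\ep+g_1$, with
\begin{align}
g_1(z)={}&\frac z2\ln^2z+\left(\frac43-z-z^2\right)\ln z-2\omega\ln\zb
\nonumber\\
&+2z\left[\Li(z)-\zeta_2\right]+\frac{11-3z-15z^2+7z^3}{9}\, .
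\label{bareg}
\end{align}
The counterterm $-(a/\ep)\sum_{q,\bar q}P^{(0)}_{g\to q}\otimes D_0$
subtracts $(\ep C_\ep)^{-1}\int W\bar w^{-\ep}$ from $g$.  The pole
cancels, and we find
\begin{align}
D_g^L(z,\mu)&=\frac{\alpha_{em}}{2\pi}\,aT_F\sum_fe_f^2
\left[\frac{4g_0(z)}{z}\,L+d_g(z)\right],
\nonumber\\
d_g(z)&=2\ln^2z+4\Li(z)-4\zeta_2
\nonumber\\
&\quad+\frac{4}{3z}\left[(4-z^3)\ln z-(2-3z^2+z^3)\ln\zb
+\frac{11+3z-21z^2+7z^3}{3}\right].
\label{Dg}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The cancellation of poles does not test the finite terms, so we give two
further checks.  Neither was used in the derivation.  First, setting $z=0$
and then $Q^2/s\to0$ makes $q$ proportional to $n$.  The Ward identity
then reduces the loop correction to scaleless integrals.
Equation~(\ref{vsum}) does vanish in this limit.

The second check involves the virtual, real, and gluon terms together.
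Frankfurt and Gurvich \cite{FG} showed that the total momentum of the
partons in a longitudinal photon with $q^2=-P^2$ is
$-d\Pi(P^2)/d\ln P^2$, where $\Pi$ is the hadronic vacuum polarization.
For one massless flavor this is
$(N_c\alpha_{em}e_q^2/3\pi)(1+\frac32aC_F)$.  We obtain the parton
distributions by crossing the bare functions \cite{cross}: we set
$Q^2\to-P^2$ and $z\to1/x$, take real parts, multiply by $x^{1-2\ep}$, and
adjust the spin and color averages.  In units of
$N_c\alpha_{em}e_q^2/\pi$, and omitting factors of $C_\ep$,
\begin{equation}
f_q=2(x\bar x)^{1-\ep}\left[1+aC_F\,{\rm Re}\,r(1/x)\right],\qquad
f_g=4aC_F(1-\ep)\,x^{2-2\ep}\,{\rm Re}\,g(1/x)\, .
\end{equation}
The continuation uses
\begin{gather*}
{\rm Re}\,\Li(1/x)=2\zeta_2-\Li(x)-\tfrac12\ln^2x\, ,\qquad
\Li(1-1/x)=-\Li(\bar x)-\tfrac12\ln^2x\, ,\\
{\rm Re}\ln^2(1-1/x)=\ln^2(\bar x/x)-\pi^2\, .
\end{gather*}
On $0<x<1$, the integrals of $x^3g_0(1/x)$, $x^3g_0(1/x)\ln x$, and
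$x^3\,{\rm Re}\,g_1(1/x)$ are $1/9$, $-43/216$, and $-17/108$.  Integrating
Eq.~(\ref{bareq}) in the same way, we get
\begin{equation}
2\int_0^1\! dx\,xf_q=\frac13-aC_F\left(\frac{4}{9\ep}+\frac{1}{54}\right),
\qquad
\int_0^1\! dx\,xf_g=aC_F\left(\frac{4}{9\ep}+\frac{14}{27}\right).
\end{equation}
All terms in $\zeta_2$ have canceled.  The sum is
$\frac13(1+\frac32aC_F)=\frac13(1+\alpha_s/\pi)$, as the sum rule requires.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to the angular distribution.  The evolution is simplest for
the moments $D(N)=\int_0^1dz\,z^{N-1}D(z)$.  With
$S_j=\sum_{i=1}^Ni^{-j}$, the moments of $\ln\zb$, $\ln^2\zb$,
$\ln z\ln\zb$, and $\Li(z)$ are, respectively,
\[
-\frac{S_1}{N}\, ,\qquad \frac{S_1^2+S_2}{N}\, ,\qquad
\frac{S_1}{N^2}+\frac{S_2-\zeta_2}{N}\, ,\qquad
\frac{\zeta_2}{N}-\frac{S_1}{N^2}\, .
\]
At $\mu=Q$, Eqs.~(\ref{Dq}) and (\ref{Dg}) become
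\begin{equation}
D_q^L(N,Q)=\frac{\alpha_{em}e_q^2\left[1+a(Q)C_Fk_q\right]}{\pi N(N-1)}\, ,
\qquad
D_g^L(N,Q)=\frac{\alpha_{em}\sum_fe_f^2\;a(Q)T_Fk_g}{\pi N(N-1)}\, ,
\label{mom}
\end{equation}
with
\begin{align}
k_q={}&-S_1^2-3S_2-4\zeta_2
+\left(\frac{11}{2}+\frac{4}{N-1}+\frac5N-\frac{1}{N+1}\right)S_1
\nonumber\\
&-\frac{4}{N-1}-\frac{3}{2N(N+1)}-\frac{1}{N^2}-\frac{1}{(N+1)^2}\, ,
\\
k_g={}&\frac{2(N^2+N+2)S_1}{N(N+1)(N+2)}
+2N(N-1)\bigg[\frac{1}{N^3}-\frac{4}{3(N-1)^2}-\frac{1}{(N+1)^2}
\nonumber\\
&+\frac{2}{3(N+2)^2}+\frac{5}{9(N-1)}+\frac1N-\frac{2}{N+1}
+\frac{4}{9(N+2)}\bigg].
\end{align}

Let $\gamma_0$ and $\gamma_1$ be the moments of the kernels in
Eq.~(\ref{evol}), regarded as matrices in parton type.  Let
$da/d\ln\mu^2=-b_0a^2-b_1a^3$, with $b_0=(33-2n_f)/6$ and
$b_1=(153-19n_f)/6$.  Substitution shows that $(1+aU)\,a^{-\gamma_0/b_0}$
solves Eq.~(\ref{evol}) to this order if
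$[U,\gamma_0]=b_0U+\gamma_1-(b_1/b_0)\gamma_0$ \cite{FP}.  With
$\tilde H_c(N,\mu)=\int_0^1dz\,z^{-N}H_c(z,\mu)$, Eq.~(\ref{fac}) then gives
\begin{equation}
\sigma_L=\int\!\frac{dN}{2\pi i}\,\tilde H(N,\mu)
\left[1+a(\mu)U\right]
\left[\frac{a(\mu)}{a(Q)}\right]^{-\gamma_0/b_0}
\left[1-a(Q)U\right]D^L(N,Q)\, .
\label{NLL}
\end{equation}
Here $\mu\sim Q_T$, $\tilde H$ is taken at NLO \cite{hard}, and the contour
lies to the right of all singularities.  The product is expanded to first
relative order in $a$ at fixed $a(\mu)/a(Q)$.  The omitted terms are of
relative order $a^2$ or are power suppressed.

The transverse cross section needs no new input at this accuracy, because
its fragmentation function starts with a logarithm.  At leading power,
$2\sigma_T$ is the NLO inclusive prompt photon cross section \cite{photon}.
Its fragmentation functions are evolved with the NLO inhomogeneous
equations \cite{GRV}, starting from $D_g^T(z,Q)=0$ and \cite{BL}
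\begin{equation}
2D_q^T(z,Q)=-\frac{\alpha_{em}e_q^2}{2\pi}
\left[\frac{1+\zb^2}{z}\,(1+\ln\zb)+z\right].
\end{equation}
Write $\sigma_T=a(t_0+at_1)$ and $\sigma_L=a^2(l_0+al_1)$, with $a=a(\mu)$.
The coefficients depend on $Q$ only through $a(\mu)/a(Q)$.
Equation~(\ref{alpha}) becomes
\begin{equation}
1-\alpha_{\rm DY}=\frac{2a\,l_0}{t_0}
\left[1+a\left(\frac{l_1}{l_0}-\frac{t_1+l_0}{t_0}\right)+O(a^2)\right].
\label{final}
\end{equation}
The leading logarithmic calculation of Ref.~\cite{QRZ} determines the
prefactor.  The correction requires $l_1$, which is now fixed by
Eqs.~(\ref{mom})--(\ref{NLL}).

Neither $H_c$ nor $D_c^L$ depends on the direction of $n$, as long as $n$
is not collinear with $q$.  Equation~(\ref{final}) therefore also holds for
the Gottfried-Jackson axis and for the perpendicular helicity axis
\cite{BKLY}, but not for the Collins-Soper axis.  The axis-dependent terms
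of order $Q^2/Q_T^2$ in $1-\alpha_{\rm DY}$ \cite{BKLY} carry no factor of
$a$, so they matter at moderate $Q_T/Q$.  They are restored by adding to
each $\sigma_\lambda$ the fixed order result \cite{NLO} and subtracting
the expansion of the resummed result to the same order.  To that order,
this also restores the threshold effects that $\overline{\rm MS}$
fragmentation functions omit \cite{BL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have not carried out the numerical convolution with parton
distributions, but the size of the new terms can be read from their
moments.  A parton spectrum $d\sigma/dp_T^2dy\propto p_T^{-N-1}$ selects the
$N$th moment in Eq.~(\ref{fac}).  For steeply falling spectra the formulas
above give
\[
\begin{array}{c|rrrr}
N & 4 & 5 & 6 & 8\\ \hline
k_q & \ -0.28 & \ -0.56 & \ -0.81 & \ -1.27\\
k_g & \ -0.31 & \ -0.12 & \ -0.02 & 0.07
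\end{array}
\]
As an example, take $N=5$ and $\alpha_s(Q)=0.3$, appropriate to $Q$ near
2~GeV.  At leading logarithmic accuracy the evolution could equally well
start at $Q/2$ or $2Q$.  The fifth moment of $P^{(0)}_{q\to q}$ is
$-91C_F/30$, so this freedom changes $D_q^L(N)$ by $\pm27\%$ at first order
in $a$.  Equation~(\ref{Dq}) removes this first order ambiguity and fixes
the correction at $\mu=Q$ to be $-3.5\%$.  For four flavors, the gluon
moment at that scale is less than $1\%$ of the $u$ quark moment in
magnitude.  These numbers refer to the $\overline{\rm MS}$ fragmentation
functions alone.  The full correction in Eq.~(\ref{final}) also contains
the NLO hard parts and kernels.  Near the kinematic boundary, where $N$ is
very large, the term $-S_1^2$ in $k_q$ would need its own resummation.

For the comparison with J/$\psi$ production, these results show that the
first QCD correction at the scale of the pair mass does not enhance the
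longitudinal yield of a virtual photon for such spectra.  This supports
the use of continuum pairs as a mostly transverse reference \cite{QRZ},
and Eq.~(\ref{final}) gives their residual longitudinal component together
with its first correction.  The result does not carry over directly to a
color-octet $c\bar c$ pair, which can itself radiate gluons.  A
measurement of $\alpha_{\rm DY}$ in the sidebands of the J/$\psi$ peak
would test the fragmentation description in a case free of that radiation
and of bound state formation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
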